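# On the growth with the dimension of the fractional chromatic number of Euclidean space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m_1(\mathbb R^n)$ be the largest upper density of a measurable subset of $\mathbb R^n$ with no two points at distance 1. We prove that $m_1(\mathbb R^{n+1})<m_1(\mathbb R^n)$ for every $n$, and that the fractional chromatic number of $\mathbb R^n$ is strictly increasing in $n$. For the ordinary chromatic number, we prove that $\chi(\mathbb R^{n+k})\ge e^{ck}n^{-C}\chi(\mathbb R^n)$ with absolute constants $c,C>0$. Thus $O(\log n)$ additional dimensions always force a new colour.

## 1 Introduction

A set $A\subset\mathbb R^n$ *avoids distance 1* if $\|x-y\|\neq1$ for all $x,y\in A$, the norm being Euclidean. We consider four parameters:

- $m_1(\mathbb R^n)$ is the supremum of the upper densities of measurable sets avoiding distance 1;
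- $\chi(\mathbb R^n)$ is the least number of sets avoiding distance 1 that cover $\mathbb R^n$;
- $\chi_m(\mathbb R^n)$ is the same number for measurable sets;
- $\chi_f(\mathbb R^n)$ is the supremum of the fractional chromatic numbers of the finite unit-distance graphs of $\mathbb R^n$.

None of them is known exactly for any $n\ge2$.

Passing to a hyperplane shows that $1/m_1$, $\chi_f$, $\chi$ and $\chi_m$ are non-decreasing in $n$. This work is about the following natural question.

**Question.** Do these parameters increase strictly with the dimension?

Numerical bounds answer it in a few small dimensions. For large $n$, the classical bounds of Raigorodskii [10] and of Larman and Rogers [8] were recently improved by Davies [4, 5], who showed that all four parameters lie between
$$(2+o(1))^n\qquad\text{and}\qquad\left(3\sqrt3/2+o(1)\right)^n .$$
These bounds separate dimension $n$ from dimension $n+k$ only when $k\ge(0.377\ldots+o(1))\,n$. To our knowledge, no increase had been established over a range of $o(n)$ dimensions.

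We compare the dimensions directly, and we answer the question for the density and for the fractional chromatic number.

**Theorem 1.** *There is an absolute constant $c>0$ such that, for every $n\ge1$,*
$$m_1(\mathbb R^{n+1})\le(1-cn^{-16})\,m_1(\mathbb R^n)\qquad\text{and}\qquad\chi_f(\mathbb R^{n+1})>\chi_f(\mathbb R^n).$$

Over longer ranges, the gain per dimension is a constant factor.

**Theorem 2.** *There are absolute constants $c,C>0$ such that, for all $n\ge2$ and $k\ge1$,*
$$\chi_m(\mathbb R^n)\le\frac{n^Ce^{-ck}}{m_1(\mathbb R^{n+k})}.$$
*Each of $1/m_1$, $\chi_f$, $\chi$ and $\chi_m$ is multiplied by at least $e^{ck}n^{-C}$ between dimensions $n$ and $n+k$. In particular, $\chi(\mathbb R^{n+k})>\chi(\mathbb R^n)$ as soon as $k>(C/c)\log n$.*

We do not prove that $\chi(\mathbb R^{n+1})>\chi(\mathbb R^n)$ for every $n$.

The principle of the proofs is as follows. Add to $A$ a translate of $A$ by a vertical vector of length $t$. The density grows at first order in $t$, while the horizontal distances that are avoided move only by $O(t^2)$. This second-order effect also underlies the study of thin layers by Kanel-Belov, Voronov and Cherkashin [7].

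The argument requires $A$ to avoid a whole interval around 1, and the main difficulty is to create such an interval when $A$ has structure at arbitrarily small scales. Bukh's zooming-out lemma [2] is a qualitative result in this direction. We need a loss smaller than the first-order gain.

The rest of the paper has four parts:

- Section 2 gathers the tools;
- Section 3 describes two operations on sets;
- Section 4 gives the construction that proves Theorem 1;
- Section 5 iterates the two operations and proves Theorem 2.

## 2 Preliminaries

The letters $c$ and $C$ denote positive absolute constants, whose values may change from line to line. We write $B_r$ for the open ball of radius $r$ centred at the origin.

### 2.1 Fractional chromatic number and density

We use the following two results.

**Lemma 1.**

*(a) (Bellitto, Pêcher and Sédillot [1, Lemmas 1 and 2].) Every finite unit-distance graph $G$ of $\mathbb R^n$ satisfies $\chi_f(G)\le1/m_1(\mathbb R^n)$.*

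*(b) (Davies [4, Theorem 1.1].) For $n\ge4$, the infimum of the independence ratios of the finite unit-distance graphs of $\mathbb R^n$ is $m_1(\mathbb R^n)$.*

Hence $\chi_f(\mathbb R^n)\le1/m_1(\mathbb R^n)$, with equality for $n\ge4$. We also have $\chi_f\le\chi\le\chi_m$ and $1/m_1\le\chi_m$.

### 2.2 Sets avoiding an interval

For $0\le\theta\le1/2$, a set is *$\theta$-avoiding* if none of its distances lies in $[1-\theta,1+\theta]$. A *periodic set* is a Borel set invariant under some lattice $L\mathbb Z^n$. We write $|A|$ for its density, and integrals of periodic functions are mean values.

Let $m(n,\theta)$ be the supremum of the densities of periodic $\theta$-avoiding subsets of $\mathbb R^n$. It is positive and non-increasing in $\theta$.

**Lemma 2.**

*(a) We have $\sup_{\theta>0}m(n,\theta)=m_1(\mathbb R^n)\ge4^{-n}$.*

*(b) Let $S\subset\mathbb R^{n+1}$ be periodic, and suppose that its sections by the hyperplanes orthogonal to some vector are all $\theta$-avoiding. Then $|S|\le m(n,\theta)$. In particular, $m(n+1,\theta)\le m(n,\theta)$.*

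*Proof.* A $\theta$-avoiding Borel set $E$ contained in a cube of side $\ell$ can be repeated with period $\ell+2$. Therefore
$$\operatorname{vol}(E)\le(\ell+2)^n\,m(n,\theta).\tag{1}$$

A compact set avoiding distance 1 is $\theta$-avoiding for some $\theta>0$. Inner regularity and (1) thus give the equality in (a). For the lower bound, take open balls of radius $1/2$ centred on a maximal 2-separated set.

For (b), apply (1) to the sections of $S\cap Q$, where $Q$ is a cube of side $\ell$ with a facet parallel to the hyperplanes. Then integrate and let $\ell\to\infty$. ∎

The next lemma is the usual random covering argument (compare [8]).

**Lemma 3.** *For $n\ge2$ and $0<\theta\le1/2$, we have $\chi_m(\mathbb R^n)\le Cn\log(n/\theta)/m(n,\theta)$.*

*Proof.* Put $m=m(n,\theta)$. By averaging, some cube of side $3n$ contains a $\theta$-avoiding set of relative volume at least $m/2$. Repeating it with period $L=3n+2$ gives a $\theta$-avoiding set $A$ with $|A|\ge m/(2e)$.

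Cut the period cube into $P=\lceil2L\sqrt n/\theta\rceil^n$ equal half-open cubes, and mark a point in each. With positive probability, $\lceil2e(1+\log P)/m\rceil$ random translates of $A$ cover all the marked points. Colour each small cube, periodically, by the first translate that contains its marked point. The small cubes have diameter at most $\theta/2$, so the colouring is proper. ∎

### 2.3 Roughness and spherical means

For a periodic set $A\subset\mathbb R^N$ of positive density, we define
$$d_A(v)=\frac{|A\setminus(A+v)|}{|A|},\qquad D_A(t)=\sup_{\|v\|\le t}d_A(v),$$
and we call $D_A$ the *roughness* of $A$.

The function $d_A$ is subadditive, so $D_A(\lambda t)\le\lceil\lambda\rceil D_A(t)$. If $G$ is a standard Gaussian vector of $\mathbb R^N$, it follows that
$$\mathbb E\,d_A(\sigma G)\le2D_A(\sigma\sqrt N).\tag{2}$$

Let $\nu$ be the probability measure that gives mass $|\widehat{1_A}(\xi)|^2/|A|$ to each frequency $\xi$. Then
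$$d_A(v)=\int(1-\cos\xi\cdot v)\,d\nu(\xi).\tag{3}$$

As in Oliveira Filho and Vallentin [9], we write $\Omega_N(\|\xi\|)$ for the mean of $e^{i\xi\cdot v}$ over the unit sphere.

**Lemma 4.** *There is an absolute constant $c_0>0$ with the following property. If $N\ge2$ and $A\subset\mathbb R^N$ is periodic, has positive density and avoids distance 1, then $D_A(t)\ge c_0t\sqrt N$ for $0<t\le1/\sqrt N$.*

*Proof.* By subadditivity, it is enough to show that $D_A(1/\sqrt N)\ge c$. For bounded $N$, this follows from $D_A(1)=1$. So let $N$ be large, and put $a=N/2-1$.

We use classical facts on the Bessel function $J_a$ and its positive zeros $j_1<j_2<\cdots$ (see [11]):
$$\Omega_N(y)=\Gamma(a+1)(2/y)^aJ_a(y)=\prod_k\left(1-\frac{y^2}{j_k^2}\right),\qquad\sum_kj_k^{-2}=\frac1{2N},\qquad j_1>a,\qquad|J_a|\le1.$$
They give three bounds:

- $\Omega_N(y)\ge e^{-y^2/N}\ge e^{-a/32}$ for $y\le a/4$;
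- $\Omega_N(y)\ge0$ for $y\le a$;
- $\Omega_N(y)\ge-C\sqrt a\,(2/e)^a$ for all $y$.

Averaging (3) over unit vectors gives $\int\Omega_N(\|\xi\|)\,d\nu=0$. Hence
$$\nu\{\|\xi\|\le a/4\}\le C\sqrt a\,(2/e)^ae^{a/32}\le1/2.$$
Consequently $\mathbb E\,d_A(G/N)=\int(1-e^{-\|\xi\|^2/(2N^2)})\,d\nu\ge c$, and (2) concludes the proof. ∎

The next lemma bounds the number of pairs at distance close to 1. The bound does not depend on the length of the avoided interval. The gap around 1 provided by compactness is also exploited by Davies [4, Section 8].

**Lemma 5.** *Let $N\ge3$, and let $E,E'\subset\mathbb R^N$ be bounded Borel sets. Suppose that the distances between points of $E$ and points of $E'$ miss a neighbourhood of 1. Put $\rho(w)=\operatorname{vol}(E\cap(E'-w))$. Then, for $0<s\le1/2$,*
$$\int_{|\|w\|-1|\le s}\rho(w)\,dw\le N^{CN}s^{(N+1)/2}\sqrt{\operatorname{vol}(E)\operatorname{vol}(E')}.$$

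*Proof.* Put $\alpha=(N-1)/2$. We first show that
$$|\Omega_N^{(j)}(y)|\le N^{CN}y^{-\alpha}\qquad(y>0,\ 0\le j\le N).\tag{4}$$
We have
$$\Omega_N^{(j)}(y)=c_N\int_{-1}^1(iu)^je^{iyu}(1-u^2)^{\alpha-1}\,du,\qquad c_N\le\sqrt N.$$
In particular $|\Omega_N^{(j)}|\le1$, which settles the case $y\le1$. For $y\ge1$, move the path of integration to the half-lines $\pm1+iv$, $v\ge0$. This gives
$$|\Omega_N^{(j)}(y)|\le2c_N\int_0^\infty e^{-yv}v^{\alpha-1}(2+v)^{\alpha-1+j}\,dv\le2c_N\,y^{-\alpha}\int_0^\infty e^{-v}(2+v)^{2N}dv,$$
and (4) follows.

By Plancherel's theorem and the Cauchy–Schwarz inequality, $\rho(w)=\int e^{i\xi\cdot w}d\mu(\xi)$, where $\mu$ is a complex measure with $\|\mu\|\le\sqrt{\operatorname{vol}(E)\operatorname{vol}(E')}$. The mean of $\rho$ on the sphere of radius $r$ is therefore
$$h(r)=\int g_\xi(r)\,d\mu(\xi),\qquad g_\xi(r)=\Omega_N(r\|\xi\|).$$

Let $q=\lfloor\alpha\rfloor$. By (4) and the bound $|\Omega_N^{(j)}|\le1$, the derivatives of $g_\xi$ of order at most $q$ are bounded on $[1/2,3/2]$, uniformly in $\xi$. Since $h$ vanishes near 1, we get $\int g_\xi^{(j)}(1)\,d\mu=0$ for $j\le q$.

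For $|r-1|\le s$, the bound (4) shows that $g_\xi(r)$ differs from its Taylor polynomial of degree $q$ at 1 by at most
$$N^{CN}s^q\|\xi\|^{q-\alpha}\min(2,s\|\xi\|)\le2N^{CN}s^\alpha.$$
Thus $|h(r)|\le N^{CN}s^\alpha\|\mu\|$. It remains to integrate in polar coordinates. ∎

## 3 Operations on sets

In this section, $N\ge2$ and $A\subset\mathbb R^N$ is a periodic set of positive density that avoids distance 1.

*Thickening* gains density, at the cost of one dimension and of part of the avoided interval. *Taking the majority* creates an avoided interval, at the cost of some density. The latter is a quantitative form of Falconer's argument with density points [6].

**Lemma 6.**

*(a) (Thickening.) If $A$ is $\theta$-avoiding and $0<t^2\le\theta$, then*
$$m(N-1,\theta-t^2)\ge(1+D_A(t))\,|A|.$$

*(b) (Majority.) For $0<\sigma\le1/2$, there is a $\sigma$-avoiding set $A'$, with the same period as $A$, such that*
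$$|A\setminus A'|\le8D_A(\sigma\sqrt N)\,|A|.$$

*(c) For $0<t\le1/2$,*
$$m(N-1,t^2)\ge\left(1+D_A(t)-16D_A(2t^2\sqrt N)\right)|A|.$$

*Proof.* (a) Let $0<\|v\|\le t$. The set $S=A\cup(A+v)$ has density $(1+d_A(v))|A|$.

Suppose that $x,y\in S$ satisfy $x-y\perp v$ and $\|x-y\|\ge1/2$. They come from two points of $A$ whose difference is $x-y$ or $x-y\pm v$. The distance between those points lies between $\|x-y\|$ and $\|x-y\|+t^2$. So the sections of $S$ orthogonal to $v$ are $(\theta-t^2)$-avoiding, and Lemma 2(b) applies.

(b) Let $A'=\{x:\mathbb P(x+\sigma G\in A)>3/4\}$. The density estimate follows from Markov's inequality and (2).

Suppose that $x,y\in A'$ and $|\|x-y\|-1|\le\sigma$. Choose $w$ with $\|w\|\le\sigma$ and $\|x+w-y\|=1$. The laws of $\sigma G$ and $w+\sigma G$ are at total variation distance less than $1/2$. Hence, with positive probability, both $x+w+\sigma G$ and $y+\sigma G$ belong to $A$. This is a contradiction.

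(c) Apply (b) with $\sigma=2t^2$, and thicken $A'$ as in (a). It suffices to note that
$$|A'\cup(A'+v)|\ge|A\cup(A+v)|-2|A\setminus A'|.\qquad∎$$

## 4 A construction proving Theorem 1

Lemma 6(c) gives a gain when the roughness falls by a large factor between the scales $t$ and $2t^2\sqrt N$. If no such fall occurs at moderate scales, then the set is still rough at a very small scale. This section treats that case.

Let $N=n+1\ge3$. We fix a large integer $B$ and put
$$\kappa=e^{-BN^2},\qquad M=BN,\qquad t_*=\kappa^{11M}.$$
Finitely many inequalities below hold for all $N\ge3$ once $B$ is large enough. Until $B$ is fixed in Subsection 4.4, the constants $c$ and $C$ do not depend on it.

**Lemma 7.** *Let $A\subset\mathbb R^N$ be periodic and $\theta$-avoiding for some $\theta>0$. Put $\delta=|A|$ and $\gamma=D_A(t_*)/(8N)$. If $\gamma\delta\ge e^{-BN/200}$, then $m(n,t_*^2)\ge(1+\gamma/2)\,\delta$.*

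The proof occupies Subsections 4.1 to 4.3.

### 4.1 Choosing a scale

For $1\le j\le M$, let
$$t_j=\kappa^{11j},\qquad\lambda_j=t_j^2/\kappa,\qquad\tau_j=\kappa^{20}t_j^2.$$
Note that $2\lambda_{j+1}\le\tau_j$.

Let $A^*$ be the set of points $x\in A$ such that, for every $j$, the set $A$ fills at least a proportion $\kappa$ of $x+B_{\tau_j}$. For a given $j$, the points of $A$ that fail this condition are covered by the balls of radius $\tau_j$ centred on a maximal $\tau_j$-separated subset of them. So they have density at most $2^N\kappa$, and
$$|A\setminus A^*|\le M2^N\kappa\le\gamma\delta/100.\tag{5}$$

The function $u(s)=|A^*+B_s|-\delta+\gamma\delta$ is non-decreasing, with values in $[\gamma\delta/2,\,2]$. Since $1.01^M>4/(\gamma\delta)$, some $j$ satisfies $u(2\lambda_j)\le1.01\,u(\tau_j)$. We fix this $j$ and write
$$t=t_j,\qquad\lambda=\lambda_j,\qquad\tau=\tau_j,\qquad u=u(\tau),\qquad\sigma=\kappa^4t.$$
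Then $\tau\le t^2\le\lambda\le\sigma/2$ and $\tau=\kappa^{12}\sigma^2$.

We now define
$$T=A^*+B_\tau,\qquad A_1=\{x\in T:\ T\text{ fills at least }9/10\text{ of }x+B_\lambda\}.$$
As $T+B_\lambda\subset A^*+B_{2\lambda}$, Markov's inequality gives
$$|T\setminus A_1|\le10\,(u(2\lambda)-u(\tau))\le u/10.\tag{6}$$

Finally, for a unit vector $e$, we put
$$F(x)=\frac1{2t}\int_{-t}^t1_{A_1}(x+he)\,dh,\qquad S=\{x:\ F>\kappa\text{ on at least }9/10\text{ of }x+B_\sigma\}.$$

### 4.2 The density of $S$

We show that $|S|\ge(1+\gamma/2)\delta$ on average over a uniformly random $e$.

Let $\Psi(y)=2y-y^2$ and $I=\int\Psi(F)$. Since $\Psi(y)\ge y$ on $[0,1]$, the bound (6) gives
$$I\ge|A_1|\ge\delta-\gamma\delta+0.9\,u.\tag{7}$$

For a second bound, let $F_A$ be defined like $F$, with $A$ in place of $A_1$. Write $\operatorname{sinc}y=(\sin y)/y$. By Parseval's identity,
$$\int\Psi(F_A)=\delta+\delta\int\left(1-\operatorname{sinc}^2(t\,\xi\cdot e)\right)d\nu(\xi).$$
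We have $1-\operatorname{sinc}^2y\ge\frac14\min(1,y^2)$ and
$$\mathbb E_e\min\left(1,(t\,\xi\cdot e)^2\right)\ge\frac1N\min(1,t^2\|\xi\|^2).$$
Moreover, (3) gives $D_A(t)\le2\int\min(1,t^2\|\xi\|^2)\,d\nu$. Since $t\ge t_*$, it follows that $\mathbb E_e\int\Psi(F_A)\ge(1+\gamma)\delta$.

The function $\Psi$ is increasing and 2-Lipschitz on $[0,1]$, so $I\ge\int\Psi(F_A)-2|A\setminus A_1|$. By (5) and (6),
$$\mathbb E_eI\ge\delta+0.98\,\gamma\delta-0.2\,u.\tag{8}$$
Combining (7) and (8) with weights $2/11$ and $9/11$ eliminates $u$ and gives
$$\mathbb E_eI\ge(1+0.6\,\gamma)\,\delta.$$

It remains to pass from $I$ to $|S|$. First, $|\{F>2\kappa\}|\ge I-4\kappa$.

Next, a coordinate of $e$ has a probability density bounded by $\sqrt N$. So $\mathbb E_e\operatorname{sinc}^2(t\,\xi\cdot e)\le\pi\sqrt N/(t\|\xi\|)$ for $\xi\ne0$. For $\|w\|\le\sigma$ we also have $|e^{i\xi\cdot w}-1|^2\le2\sigma\|\xi\|$. Parseval's identity then gives
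$$\mathbb E_e\int(F(x+w)-F(x))^2\,dx\le2\pi\sqrt N\,\kappa^4.$$

If $F(x)>2\kappa$ and $x\notin S$, then the mean of $(F(x+w)-F(x))^2$ over $w\in B_\sigma$ is at least $\kappa^2/10$. Hence
$$\mathbb E_e\,|\{F>2\kappa\}\setminus S|\le20\pi\sqrt N\,\kappa^2\le\kappa.$$
Altogether, $\mathbb E_e|S|\ge(1+0.6\,\gamma)\delta-5\kappa\ge(1+\gamma/2)\,\delta$.

### 4.3 The sections of $S$

Let $\eta=\sigma/(20N)$, and note that $\eta\ge t_*^2$. We show that, for every $e$, the sections of $S$ orthogonal to $e$ are $\eta$-avoiding. Together with Subsection 4.2 and Lemma 2(b), this proves Lemma 7.

Suppose that $x,y\in S$ satisfy $x-y\perp e$ and $|\|x-y\|-1|\le\eta$. We will find more pairs of $A$ at distance close to 1 than Lemma 5 allows.

Put $Z_i=B_{i\sigma}+[-t,t]\,e$. For a Borel set $X$, define
$$\rho_i^X(w)=\operatorname{vol}\{p\in X\cap(y+Z_i):\ p+w\in X\cap(x+Z_i)\}.$$
We use twice the following fact: translating a ball of radius $r$ by at most $r/(10N)$ changes its uniform measure by at most $1/10$ in total variation.

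**From $S$ to $A_1$.** Let $\Sigma$ be the set of unit vectors of $e^\perp$ within distance $\eta$ of $(x-y)/\|x-y\|$. Its $(n-1)$-dimensional measure is at least $N^{-CN}\sigma^{n-1}$.

Let $z\in\Sigma$, so that $\|y+z-x\|\le\sigma/(10N)$. For $v$ uniform in $y+B_\sigma$, we have $F(v)>\kappa$ with probability at least $0.9$, and $F(v+z)>\kappa$ with probability at least $0.8$. Thus
$$\int_{y+B_\sigma}F(v)F(v+z)\,dv\ge\tfrac12\kappa^2\operatorname{vol}(B_\sigma).$$
Expand both copies of $F$. The difference of the two heights has a probability density at most $1/(2t)$, so
$$\int_{-2t}^{2t}\rho_2^{A_1}(z+he)\,dh\ge\kappa^2t\operatorname{vol}(B_\sigma).\tag{9}$$

**From $A_1$ to $T$.** Suppose that $p,\,p+w\in A_1$ and $\|w'-w\|\le\lambda/(10N)$. For $b$ uniform in $B_\lambda$, both $p+b$ and $p+w'+b$ belong to $T$ with probability at least $1/2$. Since $2\lambda\le\sigma$, integrating over $p$ gives
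$$\rho_3^T(w')\ge\tfrac12\,\rho_2^{A_1}(w).$$

We apply this to
$$w=z+he,\qquad w'=\sqrt{r^2-h^2}\,z+he,$$
where $z\in\Sigma$, $|h|\le2t$ and $|r-1|\le\tau$. This is allowed because $\|w'-w\|\le9t^2\le\lambda/(10N)$.

We have $\|w'\|=r$, and the volume element is
$$dw'=(r^2-h^2)^{(n-2)/2}\,r\,dr\,dz\,dh\ge2^{-N}dr\,dz\,dh.$$
Hence (9) yields
$$\int_{|\|w\|-1|\le\tau}\rho_3^T(w)\,dw\ge N^{-CN}\kappa^2\,\tau\,t\,\sigma^{2n}.\tag{10}$$

**From $T$ to $A$.** Every $p\in T$ is within distance $\tau$ of $A^*$. So $A$ fills at least a proportion $2^{-N}\kappa$ of $p+B_{2\tau}$. If $b$ and $b'$ are independent and uniform in $B_{2\tau}$, it follows that
$$\rho_3^T(w)\le4^N\kappa^{-2}\,\mathbb E\,\rho_4^A(w+b'-b).$$

We now apply Lemma 5, with $s=5\tau$, to the sets $A\cap(y+Z_4)$ and $A\cap(x+Z_4)$. Their volumes are at most $N^{CN}\sigma^nt$. We obtain
$$\int_{|\|w\|-1|\le\tau}\rho_3^T(w)\,dw\le N^{CN}\kappa^{-2}\,\tau^{n/2+1}\,\sigma^n\,t.\tag{11}$$

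Since $\tau=\kappa^{12}\sigma^2$, the bounds (10) and (11) imply $1\le N^{CN}\kappa^{6n-4}$. This is false for large $B$, and Lemma 7 is proved. ∎

### 4.4 Gaining from one dimension

**Lemma 8.** *For every $n\ge2$,*
$$m\big(n,e^{-Cn^3}\big)\ge(1+cn^{-16})\,m_1(\mathbb R^{n+1}).$$

*Proof.* Let $A\subset\mathbb R^N$ be periodic and $\theta$-avoiding for some $\theta>0$, with $\delta=|A|\ge5^{-N}$. By Lemma 2(a), $\delta$ can be taken arbitrarily close to $m_1(\mathbb R^N)$.

Put $s_k=2^{-2^k}/(2\sqrt N)$, so that $s_{k+1}=2s_k^2\sqrt N$. Lemma 4 gives $D_A(s_0)\ge c_0/4$. Let $K$ be the least index with $s_K\le t_*$. Then $2^K\le32B^2N^3$, and so
$$32^{-K}D_A(s_0)\ge cB^{-10}N^{-15}.$$

Suppose first that $D_A(s_{k+1})\le D_A(s_k)/32$ for some $k<K$, and take the least such $k$. Then $D_A(s_k)\ge32^{-K}D_A(s_0)$ and $s_k>t_*$. Lemma 6(c) gives
$$m(n,t_*^2)\ge\left(1+\tfrac12D_A(s_k)\right)\delta\ge(1+cB^{-10}N^{-15})\,\delta.$$

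Otherwise, $D_A(t_*)\ge D_A(s_K)\ge32^{-K}D_A(s_0)$. The number $\gamma$ of Lemma 7 is then at least $cB^{-10}N^{-16}$. For $B$ large, this implies $\gamma\delta\ge e^{-BN/200}$, and Lemma 7 gives
$$m(n,t_*^2)\ge(1+cB^{-10}N^{-16})\,\delta.$$

We now fix $B$, and conclude by noting that $t_*^2=e^{-22B^2N^3}$. ∎

*Proof of Theorem 1.* The density inequality follows from Lemma 8 for $n\ge2$. For $n=1$, it follows from $m_1(\mathbb R)=1/2$ and $m_1(\mathbb R^2)\le1/3$.

For $n\ge3$, Lemma 1 gives
$$\chi_f(\mathbb R^n)\le\frac1{m_1(\mathbb R^n)}<\frac1{m_1(\mathbb R^{n+1})}=\chi_f(\mathbb R^{n+1}).$$

Two cases remain. We have $\chi_f(\mathbb R)=2<3\le\chi_f(\mathbb R^2)$. Croft's bound $m_1(\mathbb R^2)\ge0.2293$ (see [3]) gives $\chi_f(\mathbb R^2)<4.37$.

In $\mathbb R^3$, take two unit triangular bipyramids that share one apex and whose other apexes are at distance 1. This spindle has 9 vertices and independence number 2, so $\chi_f(\mathbb R^3)\ge9/2$. ∎

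## 5 Iterating the operations

Lemma 8 only provides an avoided interval of length $e^{-Cn^3}$. We now spend $O(\log n)$ dimensions to enlarge it to length about $1/n$. From then on, each dimension gains a constant factor on average.

We first eliminate the roughness from Lemma 6. Let $N\ge2$, $0<t^2\le\theta\le1/2$ and $t\le1/\sqrt N$. Lemma 4 and Lemma 6(a) give
$$m(N-1,\theta-t^2)\ge(1+c_0t\sqrt N)\,m(N,\theta).\tag{12}$$

Now let $b\ge m(N,t/\sqrt N)$. For every periodic $\theta$-avoiding set $A$ of positive density, Lemma 6(b) gives $D_A(t)|A|\ge(|A|-b)/8$. By Lemma 6(a),
$$m(N-1,\theta-t^2)-b\ge\tfrac98\,\big(m(N,\theta)-b\big).\tag{13}$$

Fix an absolute constant $\varepsilon>0$ and put $J=\lceil\varepsilon^{-1/4}\rceil$. We take $\varepsilon$ small enough that
$$8J\sqrt\varepsilon\le1,\qquad c_0\varepsilon\le\tfrac14,\qquad(9/8)^{J-1}c_0\varepsilon\ge e^2.$$
Let $\varepsilon_i=\varepsilon^{(3/2)^i}$ for integers $i\ge0$, and define
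$$\Phi(N)=\sup_{i\ge0}\ \big(\log m(N,\varepsilon_i/N)-i\big).$$

**Lemma 9.** *For $N\ge2J+2$, we have $\Phi(N-J)\ge\Phi(N)+c$.*

*Proof.* Fix $i\ge0$, and put $i'=\max(i-1,0)$ and $t=2\varepsilon_{i'}/\sqrt N$. Since $\varepsilon_{i'}^2\le\sqrt\varepsilon\,\varepsilon_i$, we have $Jt^2\le\varepsilon_i/(2N)$. Define
$$a_j=m\big(N-j,\ \varepsilon_i/N-jt^2\big)\quad(0\le j\le J),\qquad b=m\big(N-J,\ \varepsilon_{i'}/(N-J)\big).$$

For $j\le J$ we have $t/\sqrt{N-j}\ge2\varepsilon_{i'}/N\ge\varepsilon_{i'}/(N-J)$. By Lemma 2(b), $b\ge m(N-j,t/\sqrt{N-j})$. So (13) applies at every step and gives
$$a_J-b\ge(9/8)^{J-1}(a_1-b).$$
By (12), $a_1\ge a_0$. If $i=0$, it even gives $a_1\ge(1+2c_0\varepsilon)a_0$. We distinguish three cases.

- If $b\ge(1-c_0\varepsilon)a_1$ and $i=0$, then $\Phi(N-J)\ge\log b\ge\log a_0+\log(1+c_0\varepsilon/2)$.
- If $b\ge(1-c_0\varepsilon)a_1$ and $i\ge1$, then $\Phi(N-J)\ge\log b-(i-1)\ge\log a_0-i+\frac12$.
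- If $b<(1-c_0\varepsilon)a_1$, then $a_J\ge e^2a_0$. As $\varepsilon_i/(2N)\ge\varepsilon_{i+1}/(N-J)$, we get $\Phi(N-J)\ge\log a_J-(i+1)\ge\log a_0-i+1$.

It remains to take the supremum over $i$. ∎

*Proof of Theorem 2.* Suppose first that $n\ge n_0=2J+2$, and put $N=n+k-1$. Some index $i\le C\log N$ makes $\varepsilon_i/N$ smaller than the number $e^{-CN^3}$ of Lemma 8. Hence
$$\Phi(N)\ge\log m_1(\mathbb R^{n+k})-C\log N.$$
Applying Lemma 9 $\lfloor(k-1)/J\rfloor$ times, we reach a dimension $n'\in[n,n+J)$ with
$$\Phi(n')\ge\log m_1(\mathbb R^{n+k})+ck-C\log(n+k).$$

Choose $i$ such that $\log m(n',\varepsilon_i/n')\ge\Phi(n')+i-1$. By Lemma 2(b), the same lower bound holds for $\log m(n,\varepsilon_i/n')$. Moreover, $\log(nn'/\varepsilon_i)\le Ce^i\log n$. Lemma 3 therefore gives
$$\chi_m(\mathbb R^n)\le Cn\log n\cdot e^{-\Phi(n')}\le\frac{(n+k)^Ce^{-ck}}{m_1(\mathbb R^{n+k})}.$$
After halving $c$ and enlarging $C$, we may replace $(n+k)^C$ by $n^C$.

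For $2\le n<n_0$, the number $\chi_m(\mathbb R^n)$ is bounded. The inequality is then trivial if $n+k\le n_0$, and otherwise it follows from the case of dimension $n_0$. In both cases we enlarge $C$.

Finally, by Subsection 2.1, all four parameters are at most $\chi_m(\mathbb R^n)$ in dimension $n$. They are at least $1/m_1(\mathbb R^{n+k})$ in dimension $n+k$, provided that $n+k\ge4$. The remaining case $(n,k)=(2,1)$ is covered by enlarging $C$ once more. ∎

## Concluding remark

The logarithm in Theorem 2 has two sources: the short interval provided by Lemma 8, and the factor $n\log n$ in Lemma 3. The first might be removed by a finer analysis, and we expect that $n^{-16}$ can be replaced by a constant in Theorem 1. The second is more serious, because our operations enlarge a colour class without covering the points of a discarded one. Whether $\chi(\mathbb R^{n+1})>\chi(\mathbb R^n)$ for every $n$ remains open.
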